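\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\dist}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\smallsetminus}
\begin{document}

\title{Improving Dirichlet's theorem\\ for all weights at once}
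\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Minkowski's form of Dirichlet's theorem, for any real $\alpha,\beta$ and any $A,B\ge1$ there is a positive integer $q\le AB$ such that $q\alpha$ is within $1/A$ of an integer and $q\beta$ is within $1/B$ of an integer. We ask when $AB$ can be replaced by $cAB$, with a single $c<1$, for all large $A$ and $B$. This is possible for pairs on a rational line, and we show that these are the only singular pairs for this problem. It would also be possible for a counterexample to Littlewood's conjecture. Our main result is that there are other such pairs. Using a generalised Markov equation, we construct an explicit pair of transcendental numbers for which $c=0.98$ works and which, for every choice of weights, is neither singular nor badly approximable.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}\label{BM}

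This paper concerns improvements to Dirichlet's theorem that do not depend on how the required accuracy is shared between the coordinates. We begin with the relevant form of the theorem, a special case of Minkowski's theorem on linear forms. Throughout, $\dist{x}$ is the distance from $x\in\R$ to $\Z$.

\begin{thm}[Dirichlet, Minkowski]\label{Dir}
For any $\bx=(x_1,x_2)\in\R^2$ and any real $A,B\ge1$, there exists $q\in\N$ with $q\le AB$ and
\begin{equation}\label{system}
\dist{qx_1}\le \frac1A\,,\qquad \dist{qx_2}\le\frac1B\,.
\end{equation}
\end{thm}

\noindent To measure the room for improvement, let
\[
\Delta_\bx(A,B):=\frac{\min\{q\in\N : q \text{ satisfies \eqref{system}}\}}{AB}\ \le\ 1\,.
\]
A \emph{weight} is a pair $\br=(r_1,r_2)$ of positive numbers with $r_1+r_2=1$. The associated Dirichlet constant of $\bx$ is
\[
d_\br(\bx):=\limsup_{N\to\infty}\Delta_\bx(N^{r_1},N^{r_2})\,.
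\]
The set $\DI(\br)$ of \emph{Dirichlet improvable} points is defined by $d_\br(\bx)<1$, and the set $\Sing(\br)$ of \emph{singular} points by $d_\br(\bx)=0$. The set $\Bad(\br)$ of \emph{badly approximable} points is defined by
\[
\inf_{q\in\N}\,\max\big\{q^{r_1}\dist{qx_1},\ q^{r_2}\dist{qx_2}\big\}>0\,.
\]

For a single real number, the work of Khintchine and of Davenport \& Schmidt \cite{DS} shows that Dirichlet's theorem can be improved in just two situations: the number is rational (equivalently, singular), or it is badly approximable. Beresnevich, Guan, Marnat, Ram\'irez \& Velani \cite{BGMRV} proved that this description breaks down in every higher dimension. In the plane, their theorem says that
\[
\FS(\br):=\DI(\br)\setminus\big(\Bad(\br)\cup\Sing(\br)\big)
\]
has continuum many points when $\br=(\frac12,\frac12)$. They asked for an extension to arbitrary weights \cite[Problem~4.1]{BGMRV}. Since then Schleischitz \cite{Sch1} and Agin \& Weiss \cite{AW} have shown that Dirichlet constants fill an entire interval, and \cite{AW} also treats weighted versions.

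In all of these results the weight is fixed in advance, so the underlying dynamical system is a one-parameter flow on the space of lattices. Theorem~\ref{Dir}, however, has two independent parameters. Letting both vary produces an action of rank two, and such actions are far more rigid. Bad approximability illustrates the difference. Any two of the sets $\Bad(\br)$ meet in a set of full dimension, by the solution of Schmidt's conjecture due to Badziahin, Pollington \& Velani \cite{BPV}. The points that are badly approximable \emph{uniformly} in the weight form the set
\[
\Bad_*:=\Big\{\bx\in\R^2:\ \inf_{q\in\N}\,q\dist{qx_1}\dist{qx_2}>0\Big\}\,.
\]
This set has dimension zero by the theorem of Einsiedler, Katok \& Lindenstrauss \cite{EKL}, and Littlewood's conjecture asserts that it is empty.

Improvability in several parameters was introduced by Kleinbock \& Weiss \cite{KW}. They showed that it fails for almost every point as soon as the parameters drift away from the walls, which here means that $\min\{A,B\}$ is unbounded. Shah \cite{Shah} proved the same on analytic curves not contained in a line. We shall ask for an improvement along all such parameters.

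\begin{definition}\label{defstar}
The \emph{uniform Dirichlet constant} of $\bx\in\R^2$ is
\[
d_*(\bx):=\limsup_{\min\{A,B\}\to\infty}\Delta_\bx(A,B)\,.
\]
We let $\DI_*:=\{\bx: d_*(\bx)<1\}$ and $\Sing_*:=\{\bx:d_*(\bx)=0\}$.
\end{definition}

\noindent Clearly $d_\br(\bx)\le d_*(\bx)$ for every weight $\br$. As in the classical theory,
\begin{equation}\label{inclusion}
\DI_*\ \supseteq\ \Bad_*\cup\Sing_*\,;
\end{equation}
the short proof is recalled in \S\ref{Haj}. So the question answered in \cite{BGMRV} has a natural counterpart in rank two.

\begin{problem}\label{prob}
Does equality hold in \eqref{inclusion}?
\end{problem}

\noindent We have not found this problem in the literature. As explained in the next section, there is good reason to expect a positive answer. The answer is in fact negative.

\begin{thm}\label{thm-FS}
The set $\FS_*:=\DI_*\setminus(\Bad_*\cup\Sing_*)$ is non-empty. Moreover, the set
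\[
\FS_*\ \cap\ \bigcap_{\br}\FS(\br)\,,
\]
where $\br$ runs over all weights, is dense in $\R^2$.
\end{thm}

\subsection{The setup, further background and main results}\label{setup}

Call $\bx$ \emph{totally irrational} if $1,x_1,x_2$ are linearly independent over $\Q$. For a fixed weight, the plane differs from the line because it contains totally irrational singular points. Khintchine's construction of these points is, for instance, the basis of \cite{AW}. Totally irrational points can even be singular for many weights simultaneously; see Datta \& Tamam \cite{DT} and Kleinbock, Moshchevitin, Warren \& Weiss \cite{KMWW}. Our first result shows that in the uniform setting there are no such points.

\begin{thm}\label{thm-sing}
If $\bx\in\R^2$ is totally irrational then $d_*(\bx)\ge\frac16$. Otherwise $d_*(\bx)=0$. In particular, $\Sing_*$ is the union of the rational lines.
\end{thm}

\begin{remark}
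If one asks for singularity uniformly right up to the walls, then only rational points remain; see \cite{DT}. Theorem~\ref{thm-sing} assumes nothing near the walls. Its proof adapts to a quadrant the covering idea that McMullen \cite{McM} used to find well rounded lattices on diagonal orbits.
\end{remark}

Thus the uniform theory in the plane resembles the classical theory on the line, where the singular numbers are just the rationals. Equality in \eqref{inclusion} would complete the analogy. Together with Littlewood's conjecture, it would say that Theorem~\ref{Dir} can be improved uniformly only on rational lines.

We now describe a counterexample. Let $a_0=a_1=a_2=1$ and
\begin{equation}\label{rec}
a_{n+1}=6a_na_{n-1}-a_n-a_{n-1}-a_{n-2}\qquad(n\ge2)\,.
\end{equation}
The sequence begins $1,1,1,3,13,217,16693,21717363,\dots$, and any three consecutive terms solve
\begin{equation}\label{markov}
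x^2+y^2+z^2+xy+yz+zx=6xyz\,.
\end{equation}
This relative of Markov's equation was introduced by Gyoda \cite{Gy}. Put
\begin{equation}\label{alphabeta}
\alpha:=\sum_{j\ge1}\frac{(-1)^{j-1}}{a_{2j}\,a_{2j+2}}=0.0769184\ldots\,,\qquad
\beta:=\sum_{j\ge1}\frac{(-1)^{j-1}}{a_{2j-1}\,a_{2j+1}}=0.3317972\ldots
\end{equation}
and
\[
c_0:=\frac12+\frac{\sqrt2}{3}=0.9714\ldots\,.
\]
Our main result is as follows.

\begin{thm}\label{thm-main}
Let $\bx=(\alpha,\beta)$ be given by \eqref{alphabeta}.
\begin{itemize}
\item[{\rm(i)}] Let $c>c_0$. For all real $A,B\ge2$ with $AB$ sufficiently large, there exists $q\in\N$ such that
\[
\dist{q\alpha}\le\frac1A\,,\qquad\dist{q\beta}\le\frac1B\qquad\text{and}\qquad q\le c\,AB\,.
\]
In particular, $d_*(\bx)\le c_0$.
\item[{\rm(ii)}] For every weight $\br$, we have $d_\br(\bx)\ge\frac16$.
\item[{\rm(iii)}] For every weight $\br$, we have $\bx\notin\Bad(\br)$.
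\end{itemize}
\end{thm}

\noindent Since $\Bad_*\subseteq\Bad(\br)$ and $\Sing_*\subseteq\Sing(\br)$, the pair $(\alpha,\beta)$ lies in $\FS_*$ and in every $\FS(\br)$. We shall see in \S\ref{Haj} that the same is true of its rational translates, and this gives Theorem~\ref{thm-FS}. There we also deduce the dual statement.

\begin{cor}\label{cor-dual}
There exists $c<1$ such that, for all sufficiently large $A$ and $B$, the system
\[
|w_1|\le A\,,\qquad |w_2|\le B\,,\qquad\dist{w_1\alpha+w_2\beta}\le\frac{c}{AB}
\]
has a solution $(w_1,w_2)\in\Z^2\setminus\{\mathbf 0\}$.
\end{cor}

\begin{remark}
In dynamical terms, the orbit attached to $(\alpha,\beta)$ under the two-dimensional expanding cone has the following behaviour. Along every ray inside the cone it is unbounded, yet it keeps returning to one fixed compact set. Nevertheless it does not accumulate at any critical lattice of the cube, nor at any lattice commensurable with $\Z^3$ (see Lemma~\ref{lem-tri}).
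\end{remark}

\begin{remark}
The closest precedent known to us is Roy's construction of extremal numbers \cite{Roy04}. There too a rigid recurrence with golden ratio growth yields points that one would not have expected to exist. Roy \cite{Roy26} has recently studied the points $(\xi,\xi^2)$, for certain extremal $\xi$, in the two-parameter setting. Our numbers are of a different kind: their partial quotients tend to infinity very fast, and they are transcendental by Roth's theorem. Theorem~\ref{thm-main} should also be distinguished from Schleischitz's disproof of the uniform Littlewood conjecture \cite{Sch2}. That result gives a lower bound for $\dist{q\alpha}\dist{q\beta}$ on a sequence of ranges of $q$, whereas part~(i) is an upper bound for every shape of box at every large scale.
\end{remark}

\section{Preliminaries}

In this section we show that solutions of \eqref{markov} give rise to rational numbers that are hard to approximate by other rationals. We then show that Dirichlet's theorem in dimension one can be improved for such numbers.

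\subsection{A generalised Markov equation}

As a quadratic equation in $z$, equation \eqref{markov} reads
\[
z^2-(6xy-x-y)z+(x^2+xy+y^2)=0\,.
\]
It is solved by $(1,1,1)$, and \eqref{rec} replaces one root by the other. By induction, every triple of consecutive terms is a solution, and
\begin{equation}\label{vieta}
a_{n+1}a_{n-2}=a_n^2+a_na_{n-1}+a_{n-1}^2\qquad(n\ge2)\,.
\end{equation}
A prime dividing two entries of a solution divides the third. If it divides three consecutive terms of the sequence then, by \eqref{rec}, it divides $a_0=1$. Hence any three consecutive terms are pairwise coprime. Another induction shows that the sequence is non-decreasing and that
\begin{equation}\label{growth}
3a_na_{n-1}\le a_{n+1}<6a_na_{n-1}\qquad(n\ge2)\,.
\end{equation}
In particular,
\begin{equation}\label{limits}
\frac{a_n}{a_{n+1}}\to0\,,\qquad\frac{a_n^2}{a_{n+2}}\to0\qquad\text{and}\qquad\frac{a_na_{n+1}}{a_{n+3}}\to0\,.
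\end{equation}

\begin{lemma}\label{lem-key}
Let $a,b,c$ be three consecutive terms of the sequence $(a_n)$, taken in any order. If $x,y$ are non-zero integers with $ax+by\equiv0\pmod c$, then
\[
6\,|xy|\ \ge\ c\,.
\]
\end{lemma}

\begin{remark}
Statements of this kind are known. For Markov's own equation, with $3$ in place of $6$, see Springborn \cite{Spr}; see also Nagel \& Pillichshammer \cite{NP}. The continued fractions attached to \eqref{markov} are described by Banaian \& Sen \cite{BS} and by Gyoda, Maruyama \& Sato \cite{GMS}. We give a direct proof of the inequality that we need.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
The statement is trivial for the triple $1,1,1$. Let $n\ge2$, write
\[
(c',a,b,c)=(a_{n-2},a_{n-1},a_n,a_{n+1})\,,
\]
and assume the statement for the triple $c',a,b$ in every order. We verify it for $a,b,c$, taking each entry in turn as the modulus. By \eqref{vieta}, $cc'=a^2+ab+b^2$.

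\noindent\emph{Step 1: the moduli $a$ and $b$.} Suppose that $ax+cz\equiv0\pmod b$ with $xz\ne0$. Multiply by $c'$, use $cc'\equiv a^2\pmod b$, and cancel $a$. This gives $c'x+az\equiv0\pmod b$, so $6|xz|\ge b$ by the induction hypothesis. In the same way, $by+cz\equiv0\pmod a$ with $yz\neq0$ implies that $6|yz|\ge a$.

\noindent\emph{Step 2: the modulus $c$, when $xy<0$.} Choose $z\in\Z$ with $ax+by+cz=0$. If $z=0$ then $b\mid x$ and $a\mid y$, and so $6|xy|\ge6ab>c$ by \eqref{growth}. If $z\ne0$, then division by $xyz$ gives
\[
\frac{a}{yz}+\frac{b}{xz}+\frac{c}{xy}=0\,.
\]
The first two terms have opposite signs, and by Step~1 each has absolute value at most $6$. Therefore $c/|xy|\le6$.

\noindent\emph{Step 3: the modulus $c$, when $xy>0$.} We may assume that $x,y>0$. Since $c$ divides $a^2+ab+b^2$ and is coprime to $ab$, the identities
\begin{align*}
b\big(a(x-y)+bx\big)&=(a^2+ab+b^2)x-a(ax+by)\,,\\
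a\big(ay+b(y-x)\big)&=(a^2+ab+b^2)y-b(ax+by)
\end{align*}
show that $(x-y,x)$ and $(y,y-x)$ satisfy the same congruence as $(x,y)$. If $x<y$, then Step~2 applied to $(x-y,x)$ gives $c\le6(y-x)x<6xy$. If $x>y$, we use $(y,y-x)$ instead. If $x=y$, then $(0,x)$ satisfies the congruence, so $c\mid x$ and the inequality is clear.
\end{proof}

\subsection{Improving Dirichlet's theorem for a rational number}

The next lemma is a finite version of the argument by which Davenport \& Schmidt \cite{DS} showed that badly approximable numbers are Dirichlet improvable. Note that $c_0$ is the larger root of $X(1-X)=\frac1{36}$.

\begin{lemma}\label{lem-1d}
Let $\theta$ be a rational number with denominator $b$ in lowest terms. Suppose that
\begin{equation}\label{badrat}
k\,|k\theta-h|\ge\tfrac16\qquad\text{for all }k\in\N,\ h\in\Z\text{ with }k\theta\ne h\,.
\end{equation}
Then for every real $Z$ with $2\le Z\le b$, there exists $k\in\N$ with $k\le c_0Z$ and $\dist{k\theta}\le1/Z$.
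\end{lemma}

\begin{proof}
Let $h_i/k_i$ $(0\le i\le s)$ be the convergents of $\theta$, and put $e_i:=|k_i\theta-h_i|$. Then $k_0=1$, $k_s=b$, the numbers $e_i$ decrease to $e_s=0$, and
\[
k_ie_{i-1}+k_{i-1}e_i=1\qquad(1\le i\le s)\,.
\]
In particular $e_{s-1}=1/b\le1/Z$. Let $i$ be the least index with $e_i\le1/Z$, so that $e_i>0$. If $i=0$, take $k=1\le c_0Z$. Otherwise let $X:=k_ie_{i-1}$. By \eqref{badrat},
\[
X(1-X)=(k_ie_i)(k_{i-1}e_{i-1})\ge\tfrac1{36}\,,
\]
so $X\le c_0$. Since $e_{i-1}>1/Z$, we get $k_i<c_0Z$, and we take $k=k_i$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

It is convenient to treat the two coordinates alternately. Let
\[
\xi_n:=\begin{cases}\alpha&\text{if $n$ is even},\\ \beta&\text{if $n$ is odd},\end{cases}
\qquad\text{and}\qquad q_n:=a_n+a_{n-2}\,.
\]
Every solution that we produce will be either one of the integers $q_n$ or a multiple of one of the integers $a_n$. The following statement contains all that we need to know about them.

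\begin{lemma}\label{lem-blocks}
Let $\eta>0$. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[{\rm(a)}] There is an integer $p_n$ coprime to $a_n$ with $|a_n\xi_n-p_n|\le1/a_{n+2}$.
\item[{\rm(b)}] We have $\dist{q_n\xi_n}\le1/a_n$ and $\dist{q_n\xi_{n-1}}\le(1+\eta)/a_{n-1}$.
\item[{\rm(c)}] If $2\le Y\le a_{n+1}/(1+\eta)$, then there exists $k\in\N$ with
\[
k\le c_0(1+\eta)Y\qquad\text{and}\qquad\dist{ka_n\xi_{n+1}}\le1/Y\,.
\]
\item[{\rm(d)}] If $k\in\N$ and $k\le a_n$, then $k\dist{ka_n\xi_{n+1}}\ge\dfrac1{6(1+\eta)}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main} modulo Lemma~\ref{lem-blocks}]
\emph{Part} (i). Define $\eta>0$ by $c=c_0(1+\eta)^2$, and let $Q:=cAB$. Write $A_j:=A$ for even $j$ and $A_j:=B$ for odd $j$. We must find $q\le Q$ with $\dist{q\xi_j}\le1/A_j$ for two consecutive values of $j$. Let $n$ be the index with
\[
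q_n\le Q<q_{n+1}\,.
\]
Since $AB$ is large, so is $n$. By \eqref{limits} we may assume that
\begin{equation}\label{Qbound}
Q\le(1+\eta)a_{n+1}\,.
\end{equation}

Suppose first that $A_j\le a_j/(1+\eta)$ for both $j=n-1$ and $j=n$. Then $q=q_n$ is a solution, by part~(b) of the lemma.

Otherwise, let $m$ be the largest element of $\{n-1,n\}$ with $A_m>a_m/(1+\eta)$. Put $X:=A_m$ and $Y:=A_{m+1}$, so that $Q=cXY$. We claim that
\[
2\le Y\le\frac{a_{m+1}}{1+\eta}\,.
\]
The lower bound holds by assumption. If $m=n-1$, the upper bound follows from the choice of $m$. If $m=n$, then by \eqref{Qbound}
\[
Y=\frac{Q}{cX}\le\frac{(1+\eta)^2a_{n+1}}{c\,a_n}=\frac{a_{n+1}}{c_0a_n}\,,
\]
which suffices since $n$ is large.

Now take $k$ as in part~(c) of the lemma, with $m$ in place of $n$, and let $q:=ka_m$. Then $\dist{q\xi_{m+1}}\le1/Y$ and
\[
q\le c_0(1+\eta)Y\cdot(1+\eta)X=Q\,.
\]
Finally, $m+2\ge n+1$, so part~(a) and \eqref{Qbound} give
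\[
\dist{q\xi_m}\le\frac{k}{a_{m+2}}\le\frac{c_0(1+\eta)Y}{a_{n+1}}\le\frac{c_0(1+\eta)^2Y}{Q}=\frac1X\,.
\]
This proves part~(i).

For the remaining parts, fix a weight $\br$. Let $n$ run over the large integers for which $\xi_n$ is the coordinate carrying the larger weight (either coordinate if the weights are equal). Given $X\ge1$, choose $N$ with $N^{\max\{r_1,r_2\}}=X$, and put $Y:=N/X$. Then $1\le Y\le X$, and system \eqref{system} for the parameters $(N^{r_1},N^{r_2})$ becomes
\begin{equation}\label{ray}
\dist{q\xi_n}\le1/X\,,\qquad\dist{q\xi_{n+1}}\le1/Y\,.
\end{equation}

\emph{Part} (ii). Fix $\eta>0$ and take $X=(1+\eta)a_n$. Let $q$ be the least positive solution of \eqref{ray}. By Theorem~\ref{Dir}, $q\le XY\le X^2$. If $p$ is an integer nearest to $q\xi_n$, then by part~(a) and \eqref{limits},
\[
|a_np-p_nq|\ \le\ a_n|q\xi_n-p|+q\,|a_n\xi_n-p_n|\ \le\ \frac1{1+\eta}+\frac{(1+\eta)^2a_n^2}{a_{n+2}}\ <\ 1
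\]
for large $n$. Hence $a_np=p_nq$, and so $q=ka_n$ with $k\in\N$. If $k\le a_n$, then part~(d) and \eqref{ray} give $k\ge Y/(6(1+\eta))$. If $k>a_n$, the same bound holds because $a_n\ge Y/(1+\eta)$. Therefore
\[
\Delta_\bx(N^{r_1},N^{r_2})=\frac{ka_n}{XY}\ge\frac1{6(1+\eta)^2}\,.
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that $d_\br(\bx)\ge\frac16$.

\emph{Part} (iii). Fix $K>1$ and take $X=Ka_n$. By Dirichlet's theorem in dimension one, there exists $k\in\N$ with $k\le Y$ and $\dist{ka_n\xi_{n+1}}\le1/Y$. Put $q:=ka_n$, so that $q\le N/K$. By part~(a) and \eqref{limits},
\[
X\dist{q\xi_n}\le\frac{XY}{a_{n+2}}\le\frac{K^2a_n^2}{a_{n+2}}\le1
\]
for large $n$. Thus $q$ solves \eqref{ray}, and $q^{r_i}\dist{qx_i}\le K^{-r_i}$ for $i=1,2$. Since $K$ is arbitrary, $\bx\notin\Bad(\br)$.
\end{proof}

It remains to prove Lemma~\ref{lem-blocks}. We first identify the continued fractions of $\alpha$ and $\beta$. We then examine how the denominators of each number act on the other.

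\subsection{Building blocks}

Recurrence \eqref{rec} says that $a_{n+1}+a_n+a_{n-1}+a_{n-2}=6a_na_{n-1}$. Subtracting this from the same identity with $n+1$ in place of $n$ gives
\begin{equation}\label{cf}
a_{n+2}=b_na_n+a_{n-2}\,,\qquad\text{where}\quad b_n:=6(a_{n+1}-a_{n-1})\in\N\qquad(n\ge2)\,.
\end{equation}
Let $p_1=p_2=0$, $p_3=p_4=1$ and $p_{n+2}=b_np_n+p_{n-2}$ for $n\ge3$. By \eqref{cf}, the fractions $p_n/a_n$ with even $n\ge2$ are the convergents of the continued fraction $[0;a_4,b_4,b_6,\dots]$, and those with odd $n$ are the convergents of $[0;a_3,b_3,b_5,\dots]$. Summing the differences of consecutive convergents gives the two series in \eqref{alphabeta}. Thus
\[
\alpha=[0;13,1284,130302876,\dots]\,,\qquad\beta=[0;3,72,100080,\dots]\,.
\]
Put $D_n:=a_n\xi_n-p_n$. By the standard properties of convergents, for all $n\ge1$,
\begin{equation}\label{conv}
|p_{n+2}a_n-p_na_{n+2}|=1\,,\qquad |D_{n+2}|<|D_n|<\frac1{a_{n+2}}\,,\qquad D_nD_{n+2}<0\,.
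\end{equation}

\subsection{The interaction between the two coordinates}

For $n\ge2$, let
\[
\theta_n:=\frac{a_np_{n+1}}{a_{n+1}}\,.
\]
This fraction is in lowest terms.

\begin{lemma}\label{lem-theta}
Let $n\ge2$. The number $\theta_n$ satisfies \eqref{badrat}. Moreover,
\begin{equation}\label{close}
|ka_n\xi_{n+1}-k\theta_n|\le\frac{a_n}{a_{n+3}}\qquad(1\le k\le a_{n+1})\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\in\N$ and $h\in\Z$ with $k\theta_n\ne h$, and consider the non-zero integer
\[
y:=a_{n+1}(k\theta_n-h)=ka_np_{n+1}-ha_{n+1}\,.
\]
By \eqref{conv}, $p_{n+1}a_{n-1}\equiv\pm1\pmod{a_{n+1}}$. Hence
\[
a_{n-1}\,y\mp a_n\,k\equiv0\pmod{a_{n+1}}\,.
\]
Lemma~\ref{lem-key} gives $6k|y|\ge a_{n+1}$, which is \eqref{badrat}. The left hand side of \eqref{close} equals $ka_n|D_{n+1}|/a_{n+1}$, so \eqref{close} follows from \eqref{conv}.
\end{proof}

\subsection{Proof of Lemma \ref{lem-blocks}}

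\noindent$\bullet$ Part (a) is contained in \eqref{conv}.

\noindent$\bullet$ For part (b), note first that by \eqref{conv},
\[
\dist{q_n\xi_n}\le|D_n+D_{n-2}|<|D_{n-2}|<1/a_n\,.
\]
Next, \eqref{rec} expresses $q_n$ in terms of the denominators of the other coordinate:
\[
q_n=(6a_{n-2}-1)\,a_{n-1}-a_{n-3}\,.
\]
Together with \eqref{conv} and \eqref{growth}, this gives
\[
\dist{q_n\xi_{n-1}}\ \le\ |D_{n-3}|+6a_{n-2}|D_{n-1}|\ \le\ \frac1{a_{n-1}}+\frac{6a_{n-2}}{a_{n+1}}\ \le\ \frac1{a_{n-1}}\Big(1+\frac{2a_n}{a_{n+1}}\Big)\,.
\]
Part (b) now follows from \eqref{limits}.

\noindent$\bullet$ For part (c), put $Z:=(1+\eta)Y$, so that $2\le Z\le a_{n+1}$. By Lemmas~\ref{lem-1d} and~\ref{lem-theta}, there exists $k\le c_0Z$ with $\dist{k\theta_n}\le1/Z$. By \eqref{limits}, $a_n/a_{n+3}\le\eta/a_{n+1}\le\eta/Z$ for large $n$. So \eqref{close} gives
\[
\dist{ka_n\xi_{n+1}}\le\frac{1+\eta}{Z}=\frac1Y\,.
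\]

\noindent$\bullet$ For part (d), let $k\le a_n$. Then $k<a_{n+1}$, so $k\theta_n\notin\Z$. Lemma~\ref{lem-theta} gives
\[
k\dist{ka_n\xi_{n+1}}\ \ge\ k\dist{k\theta_n}-\frac{ka_n}{a_{n+3}}\ \ge\ \frac16-\frac{a_n^2}{a_{n+3}}\,,
\]
and the last term tends to zero by \eqref{limits}.

This proves Lemma~\ref{lem-blocks}, and with it Theorem~\ref{thm-main}. \qed

\subsection{Further comment}\label{FC}

The following picture is not needed for the proofs, but it explains how the example was found. In the coordinates $(\log A,\log B)$, the multiples of $a_n$ provide solutions on a triangle $U_n$, and the integer $q_n$ provides a solution on a triangle $V_n$. Up to bounded errors, these triangles are
\begin{align*}
U_n:&\quad A_n\ge a_n\,,\quad A_{n+1}\ge1\,,\quad AB\le a_{n+2}\,,\\
V_n:&\quad A_n\le a_n\,,\quad A_{n-1}\le a_{n-1}\,,\quad AB\ge a_n\,.
\end{align*}
By \eqref{growth}, the numbers $\log a_n$ satisfy the Fibonacci recurrence up to a bounded error. So the triangles tile the quadrant, as in Figure~\ref{fig}.

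\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\clip (0,0) rectangle (17,12);
\filldraw[fill=gray!25] (1,0)--(2,0)--(1,1)--cycle;
\filldraw[fill=gray!25] (2,0)--(5,0)--(2,3)--cycle;
\filldraw[fill=gray!25] (5,0)--(13,0)--(5,8)--cycle;
\filldraw[fill=gray!25] (13,0)--(34,0)--(13,21)--cycle;
\filldraw[fill=gray!25] (0,1)--(0,3)--(2,1)--cycle;
\filldraw[fill=gray!25] (0,3)--(0,8)--(5,3)--cycle;
\filldraw[fill=gray!25] (0,8)--(0,21)--(13,8)--cycle;
\end{scope}
\draw[->] (0,0)--(18,0) node[right]{$\log A$};
\draw[->] (0,0)--(0,13) node[above]{$\log B$};
\node at (7.5,2.5) {$U_n$};
\node at (15,5) {$U_{n+2}$};
\node at (4.5,10) {$U_{n+1}$};
\node at (1.6,4.2) {\small $U_{n-1}$};
\node at (4.1,2.1) {\small $V_n$};
\node at (3.4,6.7) {\small $V_{n+1}$};
\node at (10.4,5.5) {$V_{n+2}$};
\end{tikzpicture}
\caption{The regions $U_n$ and $V_n$, drawn for even $n$.}\label{fig}
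\end{figure}

Deep inside a triangle $\Delta_\bx$ is small, and this is behind part~(iii) of Theorem~\ref{thm-main}. Along the inner sides of $U_n$, the problem reduces to approximating the single number $\theta_n$. Every ray crosses these sides, which gives part~(ii). Very large partial quotients of $\theta_n$ would bring $\Delta_\bx$ close to $1$. Equation \eqref{markov} therefore has two tasks. It makes the triangles fit together, through \eqref{cf}, and it bounds the partial quotients along their sides, through Lemma~\ref{lem-key}.

\section{The uniform Diophantine sets revisited}

In this section we prove the remaining statements of the introduction. For $\bx\in\R^2$ and $A,B>0$, consider the unimodular lattice
\[
\Lambda_\bx(A,B):=\Big\{\Big(A(qx_1-p_1),\ B(qx_2-p_2),\ \frac q{AB}\Big):\ (q,p_1,p_2)\in\Z^3\Big\}\,.
\]
From here on $p_1,p_2$ denote arbitrary integers. The dual lattice consists of the vectors
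\begin{equation}\label{dual}
\Big(-\frac{w_1}{A},\ -\frac{w_2}{B},\ AB\,(w_0+w_1x_1+w_2x_2)\Big)\,,\qquad(w_0,w_1,w_2)\in\Z^3\,.
\end{equation}
Let $\lambda_1\le\lambda_2\le\lambda_3$ denote the successive minima of a lattice with respect to the maximum norm. They depend continuously on the lattice. For unimodular lattices, Minkowski's second theorem gives
\begin{equation}\label{mink}
\tfrac16\le\lambda_1\lambda_2\lambda_3\le1\,.
\end{equation}
If $A,B>1$ and $\mu>0$, then directly from the definitions
\[
\Delta_\bx(A,B)\le\mu^3\quad\Longleftrightarrow\quad\lambda_1\big(\Lambda_\bx(\mu A,\mu B)\big)\le\mu\,.
\]
It follows that
\begin{equation}\label{dani}
d_*(\bx)=\limsup_{\min\{A,B\}\to\infty}\lambda_1\big(\Lambda_\bx(A,B)\big)^3\,.
\end{equation}
We also use the weighted form of Dani's correspondence \cite{Kl}. It says that $\bx\in\Sing(\br)$ if and only if $\lambda_1(\Lambda_\bx(N^{r_1},N^{r_2}))\to0$ as $N\to\infty$, and that $\bx\in\Bad(\br)$ if and only if this quantity stays bounded away from zero.

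\subsection{Improvable points via Haj\'os's theorem}\label{Haj}

Let $\Omega(\bx)$ be the set of all limits of convergent sequences $\Lambda_\bx(A_j,B_j)$ with $\min\{A_j,B_j\}\to\infty$. Multiplying $A$ and $B$ by constants shows that $\Omega(\bx)$ is invariant under positive diagonal matrices of determinant one.

Call a lattice in $\R^3$ \emph{triangular} if it contains a non-zero vector on a coordinate axis, and two independent vectors in a coordinate plane through that axis. Equivalently, after permuting the coordinates, it has a triangular basis matrix. This property passes to the dual lattice and to commensurable lattices.

The theorem of Haj\'os \cite{Hajos}, due to Minkowski in dimension three, states that a unimodular lattice has $\lambda_1=1$ if and only if, after permuting the coordinates, it has a triangular basis matrix with all diagonal entries equal to $1$. We use it in the same way as it is used for a single weight in \cite[\S4]{BGMRV}.

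\begin{lemma}\label{lem-tri}
A point $\bx$ lies in $\DI_*$ if and only if $\Omega(\bx)$ contains no triangular lattice.
\end{lemma}

\begin{proof}
By \eqref{dani} and Mahler's compactness criterion, $d_*(\bx)=1$ if and only if $\Omega(\bx)$ contains a lattice with $\lambda_1=1$. Such a lattice is triangular. Conversely, a triangular unimodular lattice is taken to one with $\lambda_1=1$ by a suitable positive diagonal matrix of determinant one, and $\Omega(\bx)$ is invariant under these matrices.
\end{proof}

\begin{proof}[Proof of \eqref{inclusion}]
The inclusion $\Sing_*\subseteq\DI_*$ is trivial. Suppose that $\bx\notin\DI_*$. By Lemma~\ref{lem-tri}, there are vectors $\by_j\in\Lambda_\bx(A_j,B_j)$, with $\min\{A_j,B_j\}\to\infty$, which converge to a non-zero vector on a coordinate axis. For large $j$ the integer $q$ attached to $\by_j$ is non-zero, since otherwise $\by_j$ would have norm at least $\min\{A_j,B_j\}$. The product of the coordinates of $\by_j$ tends to zero, and its absolute value is at least $|q|\dist{qx_1}\dist{qx_2}$. Hence $\bx\notin\Bad_*$.
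\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-FS}]
Let $\bx=(\alpha,\beta)$ and $\bs\in\Q^2$, and let $D$ be a common denominator of the coordinates of $\bs$. For all $A$ and $B$,
\[
D\,\Lambda_{\bx+\bs}(A,B)\subseteq\Lambda_\bx(A,B)\qquad\text{and}\qquad D\,\Lambda_\bx(A,B)\subseteq\Lambda_{\bx+\bs}(A,B)\,.
\]
So the first minima of the two lattices agree up to a factor $D$. By Dani's correspondence and Theorem~\ref{thm-main}, the point $\bx+\bs$ lies in no $\Sing(\br)$ and in no $\Bad(\br)$.

Now let $\Lambda'\in\Omega(\bx+\bs)$. By Mahler's criterion there exists $\Lambda\in\Omega(\bx)$ with $D\Lambda'\subseteq\Lambda$. By Lemma~\ref{lem-tri} and Theorem~\ref{thm-main}, $\Lambda$ is not triangular, and so neither is $\Lambda'$. Hence $\bx+\bs\in\DI_*$. Thus every point of the dense set $\bx+\Q^2$ lies in $\FS_*$ and in all the sets $\FS(\br)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dual}]
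Let $\bx=(\alpha,\beta)$. Suppose that the first minimum of the dual of $\Lambda_\bx(A,B)$ tends to $1$ along a sequence with $\min\{A,B\}\to\infty$. Then a subsequence of these duals converges to a triangular lattice. The dual of this limit is a triangular lattice in $\Omega(\bx)$, contrary to Lemma~\ref{lem-tri}. So there exists $c<1$ such that, for all large $A$ and $B$, some non-zero vector \eqref{dual} has norm at most $c$. For such a vector $(w_1,w_2)\ne\mathbf0$, and the corollary follows.
\end{proof}

\subsection{Singular points via the game of Hex}

We use the following form of the Hex theorem \cite{Gale}. \emph{If a closed quadrilateral is covered by two relatively open sets $G_1$ and $G_2$, then either $G_1$ contains a path joining a prescribed pair of opposite sides, or $G_2$ contains a path joining the other pair.} It follows from the discrete statement on taking a board whose cells are smaller than a Lebesgue number of the cover.

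\begin{proof}[Proof of Theorem~\ref{thm-sing}]
Suppose first that $w_1x_1+w_2x_2\in\Z$ for some integers $w_1,w_2$ with, say, $w_2\ne0$. Let $Z:=\max\{|w_2|A,|w_1|B\}$, and choose $k\in\N$ with $k\le Z$ and $\dist{kx_1}\le1/Z$. Then $q=|w_2|k$ solves \eqref{system}, and $q/(AB)\le|w_2|Z/(AB)$. This tends to zero as $\min\{A,B\}\to\infty$, so $d_*(\bx)=0$.

Now let $\bx$ be totally irrational, and let $C\ge2$. We show that $\Lambda_\bx(A,B)$ has $\lambda_1=\lambda_2=\lambda_3$ for some $A,B\ge C$. Since $C$ is arbitrary, the theorem then follows from \eqref{mink} and \eqref{dani}.

By total irrationality, we can choose $M>C^2$ such that
\begin{equation}\label{M1}
|w_0+w_1x_1+w_2x_2|>2/M
\end{equation}
for all non-zero $(w_0,w_1,w_2)\in\Z^3$ with $|w_1|,|w_2|\le2C$. We can then choose $M'>M$ such that
\begin{equation}\label{M2}
\dist{qx_1}\dist{qx_2}>1/M'\qquad(1\le q\le M)\,.
\end{equation}
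In logarithmic coordinates, the region
\[
R:=\{(A,B):\ A\ge C,\ B\ge C,\ M\le AB\le M'\}
\]
is a quadrilateral. Suppose that the three minima of $\Lambda_\bx(A,B)$ are nowhere equal on $R$. Then $R$ is covered by the open sets $G_1:=\{\lambda_1<\lambda_2\}$ and $G_2:=\{\lambda_2<\lambda_3\}$, and one of the following two cases occurs.

\noindent$\bullet$ \emph{A path in $G_1$ joins the sides $AB=M$ and $AB=M'$.} On $G_1$, the integer point $(q,p_1,p_2)$ realising $\lambda_1$ is unique up to sign and locally constant. So a single point realises $\lambda_1$ along the whole path. Since $\lambda_1\le1$ and $A,B\ge2$, we have $q\ne0$. At the start of the path we get $|q|\le M$, and at the end we get $\dist{qx_1}\dist{qx_2}\le1/M'$. This contradicts \eqref{M2}.

\noindent$\bullet$ \emph{A path in $G_2$ joins the sides $A=C$ and $B=C$.} On $G_2$, the integer points whose lattice vectors have norm less than $\lambda_3$ span a plane. This plane is locally constant, and hence constant along the path. Let $w_0q+w_1p_1+w_2p_2=0$ be its equation, with coprime integer coefficients. At each point of the path, take independent lattice vectors of norms $\lambda_1$ and $\lambda_2$. Their cross product is a non-zero integer multiple of the vector \eqref{dual}, and by \eqref{mink} its norm is at most $2\lambda_1\lambda_2\le2$. Thus, along the whole path,
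\[
|w_1|\le2A\,,\qquad|w_2|\le2B\,,\qquad|w_0+w_1x_1+w_2x_2|\le\frac2{AB}\le\frac2M\,.
\]
One end of the path gives $|w_1|\le2C$, and the other gives $|w_2|\le2C$. This contradicts \eqref{M1}.
\end{proof}

\subsection{Final remarks: size and higher dimensions}

Our construction produces only countably many points of $\FS_*$, and it says nothing about the Hausdorff dimension question of \cite[Problem~3.1]{BGMRV}. The recurrence \eqref{rec} involves no choices, and we see no way to introduce any while keeping the triangles of \S\ref{FC} in place.

\begin{problem}
Is $\FS_*$ countable? What is the infimum of $d_*(\bx)$ over totally irrational $\bx\in\R^2$?
\end{problem}

\noindent By Theorems~\ref{thm-sing} and~\ref{thm-main}, this infimum lies between $\frac16$ and $c_0$. Definition~\ref{defstar} also makes sense in $\R^n$, with $n$ independent parameters, but both of our arguments are specific to the plane.

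\begin{problem}
Let $n\ge3$. Is there a totally irrational point of $\R^n$ for which Dirichlet's theorem can be improved uniformly over all weights?
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{AW} A.~Agin and B.~Weiss, \emph{The Dirichlet spectrum}, arXiv:2412.05858.

\bibitem{BPV} D.~Badziahin, A.~Pollington and S.~Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011).

\bibitem{BS} E.~Banaian and A.~Sen, \emph{A generalization of Markov numbers}, arXiv:2210.07366.

\bibitem{BGMRV} V.~Beresnevich, L.~Guan, A.~Marnat, F.~Ram\'irez and S.~Velani, \emph{Dirichlet is not just Bad and Singular}, Adv. Math. 401 (2022); arXiv:2008.04043.

\bibitem{DT} S.~Datta and N.~Tamam, \emph{On weighted singular vectors for multiple weights}, arXiv:2409.17105.

\bibitem{DS} H.~Davenport and W.~M.~Schmidt, \emph{Dirichlet's theorem on diophantine approximation}, Symposia Mathematica IV, Academic Press, 1970.

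\bibitem{EKL} M.~Einsiedler, A.~Katok and E.~Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem{Gale} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly 86 (1979).

\bibitem{Gy} Y.~Gyoda, \emph{Positive integer solutions to $(x+y)^2+(y+z)^2+(z+x)^2=12xyz$}, arXiv:2109.09639.

\bibitem{GMS} Y.~Gyoda, S.~Maruyama and Y.~Sato, \emph{$SL(2,\Z)$-matrixizations of generalized Markov numbers}, arXiv:2407.08203.

\bibitem{Hajos} G.~Haj\'os, \emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z. 47 (1941).

\bibitem{Kl} D.~Kleinbock, \emph{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. 95 (1998).

\bibitem{KMWW} D.~Kleinbock, N.~Moshchevitin, J.~Warren and B.~Weiss, \emph{Singularity, weighted uniform approximation, intersections and rates}, arXiv:2409.15607.

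\bibitem{KW} D.~Kleinbock and B.~Weiss, \emph{Dirichlet's theorem on diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008).

\bibitem{McM} C.~T.~McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. 18 (2005).

\bibitem{NP} N.~Nagel and F.~Pillichshammer, \emph{Generalized Markov numbers and plane lattices}, arXiv:2611.27627.

\bibitem{Roy04} D.~Roy, \emph{Approximation to real numbers by cubic algebraic integers I}, Proc. London Math. Soc. 88 (2004).

\bibitem{Roy26} D.~Roy, \emph{Extremal numbers and multi-parametric geometry of numbers}, arXiv:2602.01488.

\bibitem{Sch1} J.~Schleischitz, \emph{Exact uniform approximation and Dirichlet spectrum in dimension at least two}, Selecta Math. 29 (2023).

\bibitem{Sch2} J.~Schleischitz, \emph{Disproof of the uniform Littlewood conjecture}, arXiv:2603.12611.

\bibitem{Shah} N.~A.~Shah, \emph{Expanding translates of curves and Dirichlet--Minkowski theorem on linear forms}, J. Amer. Math. Soc. 23 (2010).

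\bibitem{Spr} B.~Springborn, \emph{The worst approximable rational numbers}, J. Number Theory 263 (2024).

\end{thebibliography}
}

\end{document}
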